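\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}{Conjecture}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\De}{\mathcal{D}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\AGL}{\operatorname{AGL}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A sharp threshold for full Conway groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Conway groupoid of a supersimple $2-(n,4,\lambda)$ design is called full if it contains $\Alt(n)$. We prove that, with finitely many exceptions, it is full whenever $n>4\lambda+\frac12(9+\sqrt{8\lambda+9})$. This bound is attained by infinitely many designs that are not full. More generally, for some absolute constant $c<4$, we determine all but finitely many of the designs with $n\geq c\lambda$ whose groupoid is not full. The list includes a new infinite family with groupoid $\AGL_{2m}(2)$.

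We also show that the groupoid is full, with no exceptions, whenever $n>12\lambda+1$.
\end{abstract}

\maketitle

\section{Introduction}

Conway obtained the set $M_{13}\subset\Sym(13)$ by moving counters on the projective plane $\mathbb{P}_3$ \cite{Co}. The same game can be played on any supersimple $2-(n,4,\lambda)$ design $\De$ \cite{GGNS}. It produces a set of permutations $\L_\infty(\De)$, the \emph{Conway groupoid}, and a group $\pi_\infty(\De)\leq\Sym(n-1)$, the \emph{hole stabilizer} (see Section~\ref{s:back}). We call $\De$ \emph{full} if $\L_\infty(\De)\supseteq\Alt(n)$.

{\bf Known examples}: Gill, Gillespie and Semeraro \cite[Theorems A and B]{GGS} constructed three families of designs that are not full. For $\varepsilon\in\{0,1\}$ and $m\geq3$, the points of $\De^\varepsilon$ form a non-degenerate quadric of size $2^{m-1}(2^m+(-1)^\varepsilon)$ in $\F_2^{2m}$, and its lines are the affine planes inside the quadric. Here $n=4\lambda+4-(-1)^\varepsilon2^{m-1}$ and the groupoid is $\Sp_{2m}(2)$. The lines of $\De^a$ are the translates of the totally isotropic $2$-spaces of the symplectic space $\F_2^{2m}$. Here $n=4\lambda+4$ and the groupoid is $2^{2m}.\Sp_{2m}(2)$.

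{\bf Known bounds}: By \cite[Theorem E]{GGS}, a design other than $\mathbb{P}_3$ is full if $n>9\lambda^2-12\lambda+5$. The survey \cite[Question 4.3]{survey} asks for a linear bound. The closest result is due to Gill and Ram\'irez \cite[Theorem B]{GR}: if $n>18\lambda-17$, then $\De$ is full, or $\De=\mathbb{P}_3$, or $\pi_\infty(\De)$ is an alternating or symmetric group acting on $k$-subsets for some $k\geq2$.

In this paper we close the gap between the examples and the bounds for all large $\lambda$.

\subsection{The main theorems}

We first need some further examples. Let $V$ be a vector space over $\F_2$. Call $\eta:V^3\to\F_2$ \emph{admissible} if it is symmetric, it is affine in each variable, and $\eta(x,y,\cdot)$ is identically zero if and only if $x=y$. Expanding about the origin gives
\[
\eta(x,y,z)=\omega(x,y)+\omega(y,z)+\omega(z,x)+\tau(x,y,z),
\]
with $\omega$ a non-degenerate alternating bilinear form and $\tau$ an alternating trilinear form. In particular $\dim V$ is even. Let $\De(\eta)$ have point set $V$, and as lines the affine planes $\{x,y,z,x+y+z\}$ with $\eta(x,y,z)=0$. When $\tau=0$ this is $\De^a$.

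\begin{thma}
For each $m\geq3$ there is an admissible function $\eta$ on $\F_2^{2m}$ with $\tau\neq0$. For every such function, $\De(\eta)$ is a supersimple $2-(2^{2m},4,2^{2m-2}-1)$ design with Conway groupoid $\AGL_{2m}(2)$ and hole stabilizer $\GL_{2m}(2)$.
\end{thma}

Our second result gives linear bounds that are valid for every $\lambda$.

\begin{thmb}
Let $\De$ be a supersimple $2-(n,4,\lambda)$ design with hole stabilizer $G$.
\begin{enumerate}
\item If $n>3\lambda+1$, then $G$ is transitive;
\item if $n>12\lambda-2$, then $G$ is $2$-transitive;
\item if $n>12\lambda+1$, then $\De$ is full.
\end{enumerate}
\end{thmb}

Part (1) improves the bound $\frac{24}{7}\lambda+1$ of \cite[Theorem A]{GR}. Part (3) answers the question from \cite{survey}; note that $\mathbb{P}_3$ has $n=12\lambda+1$. Our principal result is the following.

\begin{thmc}
There are absolute constants $c<4$ and $n_0$ with the following property. If $\De$ is a supersimple $2-(n,4,\lambda)$ design with $n\geq c\lambda$ and $n\geq n_0$, then one of the following holds:
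\begin{enumerate}
\item $\De$ is full;
\item $\De\cong\De^0$ or $\De^1$, and $\L_\infty(\De)\cong\Sp_{2m}(2)$;
\item $\De\cong\De(\eta)$ with $\eta$ admissible, and $\L_\infty(\De)\cong2^{2m}.\Sp_{2m}(2)$ or $\AGL_{2m}(2)$.
\end{enumerate}
\end{thmc}

Theorem B (3) and Theorem C depend on the Classification of Finite Simple Groups.

\subsection{Classifying Conway groupoids}

With $t=2^{m-1}$, the design $\De^1$ has $8\lambda+9=(2t-1)^2$ and $n=4\lambda+4+t$. So Theorem C gives the optimal bound.

\begin{Cor}\label{c:sharp}
All but finitely many supersimple $2-(n,4,\lambda)$ designs with
\[
n>4\lambda+\tfrac12\bigl(9+\sqrt{8\lambda+9}\bigr)
\]
are full. The two sides are equal for each of the designs $\De^1$.
\end{Cor}

It is conjectured in \cite[Conjecture 1]{GGS} that $\L_\infty(\De)$ is a $2$-primitive group whenever $\pi_\infty(\De)$ is primitive and $\De\neq\mathbb{P}_3$. Theorem C proves this for $n\geq\max(c\lambda,n_0)$. A stronger form is also suggested there, in which a non-full groupoid of this kind consists of automorphisms of $\De$. Theorem A shows that this form is false, because $\AGL_{2m}(2)$ is $3$-transitive. The designs $\De^\varepsilon$ and $\De^a$ were previously characterized in \cite{GGPS}, under the hypotheses that the collinear triples form a regular two-graph and that the symmetric difference of two lines sharing two points is a line.

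Our proof gives no explicit values for $c$ and $n_0$, so we have not proved the following.

\begin{Conj}
The only exception in Corollary~\ref{c:sharp} is $\mathbb{P}_3$.
\end{Conj}

\subsection{Structure of the paper}

Section~\ref{s:back} contains background. Theorems A and B are proved in Sections~\ref{s:family} and~\ref{s:bounds}. For Theorem C we pass to a limit of counterexamples. In Section~\ref{s:group} we show that its hole stabilizer preserves an affine structure. In Section~\ref{s:triples} we deduce that collinearity is described almost everywhere by a tri-affine function. In Section~\ref{s:exact} we remove the exceptional sets.

\section{Background}\label{s:back}

\subsection{Designs and moves}

A supersimple $2-(n,4,\lambda)$ design consists of a set $\Omega$ of $n$ points and a set of $4$-subsets, called lines, such that two points lie on exactly $\lambda\geq1$ lines and three points lie on at most one. For $x\neq y$ let $\overline{x,y}$ be the union of the lines through $x$ and $y$, a set of size $2\lambda+2$. Put
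\[
F_{xy}:=\Omega\setminus\overline{x,y},\qquad F_{xx}:=\emptyset .
\]
Let $h(x,y,a)\in\F_2$ be $1$ exactly when $a\in F_{xy}$. This function is symmetric, and we write $r_{xy}:=h(x,y,\cdot)$.

The \emph{move} $[x,y]$ is the product of $(x,y)$ and the transpositions $(a,b)$ for which $\{x,y,a,b\}$ is a line. Its fixed set is $F_{xy}$. We set $[x,x]=1$ and $[x_0,\dots,x_k]=[x_0,x_1]\cdots[x_{k-1},x_k]$. Then $\L_\infty(\De)$ consists of these products with $x_0=\infty$, and $G:=\pi_\infty(\De)$ of those with $x_0=x_k=\infty$. Thus $\L_\infty(\De)$ is the disjoint union of the $n$ cosets $G[\infty,x]$. As all non-trivial moves have the same parity, $\De$ is full if and only if $G\geq\Alt(n-1)$.

We will often use two observations. If $a\neq x$ and $y\in\overline{x,a}$, then $a^{[x,y]}=y^{[x,a]}$, so this point depends injectively on $y$. If $b\in F_{xa}$, then $[x,a,b,x]$ interchanges $a$ and $b$.

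\subsection{Permutation groups}

We need the following results; \cite{Bu} surveys the last three.

\begin{Thm}\label{t:cited}\leavevmode
\begin{itemize}
\item[(a)] \cite{Mc} An irreducible subgroup of $\GL_d(2)$ generated by transvections is $\GL_d(2)$ or lies in a symplectic group $\Sp_d(2)$.
\item[(b)] (\cite[Theorem 1]{GM}, with the list of $2$-transitive groups.) Suppose that a $2$-transitive group of degree $d\geq25$ has a non-trivial element moving fewer than $d/2$ points. Then it contains $\Alt(d)$, or it is $\Sp_{2m}(2)$, $m\geq3$, acting on the quadratic forms of one type.
\item[(c)] \cite[Theorem 1]{LSa} In a primitive almost simple group of Lie type over $\F_q$, a non-trivial element fixes a proportion $O(q^{-1/2})$ of the points.
\item[(d)] \cite{LSh} There is an absolute constant $\gamma>0$ such that, in a primitive non-subspace action of an almost simple classical group $H$, an element $g$ of prime order fixes a proportion at most $|g^H|^{-\gamma}$ of the points.
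\end{itemize}
\end{Thm}

The \emph{subspace actions} in (d) are those on an orbit of totally singular or non-degenerate subspaces of the natural module (any subspaces, in the linear case) or of non-singular $1$-spaces, those of linear groups on pairs of subspaces of unequal complementary dimensions, and those of symplectic groups in characteristic $2$ on quadratic forms.

\subsection{Ultraproducts and affine spaces}

We use ultraproducts of finite sets as in \cite{ES}. A set or map is \emph{internal} if it is an ultraproduct of sets or maps. The word ``finite'' keeps its usual meaning. A non-empty internal set carries the Loeb probability measure $\mu$, the limit of normalized counting measure. This measure is countably additive, is preserved by internal bijections, and satisfies Fubini's theorem. Our exceptional sets are measurable because they are defined by countably many conditions on the densities of internal sets. In Sections~\ref{s:group} and~\ref{s:triples}, equalities and inclusions between non-null sets, and between functions on $\Omega$, are understood almost everywhere (a.e.).

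Let $W$ be an internal affine space over $\F_p$, where $p$ is a finite prime. Affine maps are always internal. A \emph{flat} is an internal affine subspace of finite codimension. The \emph{hull} of a non-null set $E\subseteq W$ is the smallest flat containing almost all of $E$; a null set has empty hull. The \emph{spectrum} of $E$ is the set of characters $\chi$ with $\int_E\chi\,d\mu\neq0$. It is countable, by Bessel's inequality.

\begin{Lem}\label{l:fourier}
Let $E\subseteq W$ be internal and non-null.
\begin{itemize}
\item[(a)] For all large $k\equiv1\pmod p$, the sum of $k$ random points of $E$ has density between $\frac12$ and $2$ at every point of the hull of $E$.
\item[(b)] There is a countable family of flats such that every flat $U$ lies in a member $U_0$ for which $E\cap U_0$ is equally distributed among the translates of $U$ in $U_0$.
\item[(c)] Suppose that $p=2$ and that $E$ has hull $W$. Let $f$ be an internal map from $E$ to an affine space over $\F_2$. If $f$ sums to zero on almost all zero-sum $k$-tuples from $E$, for every even $k\geq4$, then $f$ agrees a.e.\ with a unique affine map. A function on $E^2$ or $E^3$ that is a.e.\ affine in each variable agrees a.e.\ with a unique multi-affine function.
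\end{itemize}
\end{Lem}

\begin{proof}
(a) We may assume that the hull is $W$. Then the largest non-trivial Fourier coefficient of $1_E/\mu(E)$ has modulus less than some real $\theta<1$. By Parseval's identity the density differs from $1$ by at most $\theta^{k-2}/\mu(E)$.

(b) Cut out $U_0$ by those characters that are constant on $U$ and lie in the countable group generated by the spectrum of $E$.

(c) Take $k$ as in (a). Tuples of length $2k$ show that, for almost all $w\in W$, the sum $\sum f(e_i)$ takes a single value $\tilde f(w)$ on almost all representations $w=e_1+\dots+e_k$. Tuples of length $k+1$ show that $\tilde f=f$ a.e.\ on $E$. Tuples of length $4k$ show that $\tilde f$ sums to zero on almost all affine planes of $W$. By the linearity test of \cite{BLR}, such a map agrees a.e.\ with an affine map. Uniqueness holds because the hull is $W$. The last assertion follows by treating one variable at a time.
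\end{proof}

\section{An infinite family of Conway groupoids}\label{s:family}

\begin{proof}[Proof of Theorem A]
Let $\omega$ be the standard symplectic form on $V=\F_2^{2m}$, so that the span $L$ of the last $m$ basis vectors is a maximal totally isotropic subspace. Let $\tau$ be the determinant in the first three coordinates. For $v=x+y\neq0$, the linear part of $\eta(x,y,\cdot)$ is $\omega(v,\cdot)+\tau(x,v,\cdot)$. If $v\notin L$, this is non-zero on $L$. If $v\in L$, it equals $\omega(v,\cdot)\neq0$. So $\eta$ is admissible.

Now let $\eta$ be any admissible function with $\tau\neq0$. For $x\neq y$, the zeros of $\eta(x,y,\cdot)$ form an affine hyperplane containing $x$ and $y$, which is therefore invariant under translation by $x+y$. So $\De(\eta)$ is a supersimple design with the stated parameters, and
\[
a^{[x,y]}=a+(1+\eta(x,y,a))(x+y).
\]
Taking $\infty=0$, we get $\L_\infty(\De)\subseteq\AGL(V)$ and $G\leq\GL(V)$. Also $G$ is transitive on $V\setminus\{0\}$ by \cite[Theorem E (1)]{GGS}, since $n>4\lambda+1$.

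Suppose that $\omega(x,y)=1$, and put $v=x+y$. Then $g=[0,x,y,0]$ interchanges $x$ and $y$, and sends $u\in\langle x,y\rangle^\perp$ to $u+\tau(x,y,u)x$. Hence $g^2$ is the map $u\mapsto u+\tau(x,v,u)v$ on $V$. For fixed $v\neq0$ the vectors $x$ with $\omega(x,v)=1$ span $V$, so $G$ contains this map for every $x\in V$. For some $v$ the alternating form $\tau(\cdot,v,\cdot)$ has rank at least $2$. Thus $G$ contains two transvections with the same centre, which a symplectic group over $\F_2$ does not.

Let $N$ be generated by the transvections in $G$. Since $N\unlhd G$, Clifford's theorem shows that $V$ is a semisimple $N$-module. If $V=V_1\oplus V_2$ with both summands $N$-invariant, then every centre lies in $V_1\cup V_2$. But every non-zero vector is a centre, so $N$ is irreducible. Theorem~\ref{t:cited}~(a) gives $G=\GL(V)$, and then $\L_\infty(\De)=\AGL(V)$ by counting.
\end{proof}

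\section{Bounds for arbitrary $\lambda$}\label{s:bounds}

\begin{proof}[Proof of Theorem B (1)]
Suppose that $O$ is a proper non-empty $G$-invariant subset of $\Omega\setminus\{\infty\}$, and put $O_x=O^{[\infty,x]}$. Then $O_x^{[x,y]}=O_y$, so $y\in O_x$ if and only if $x\in O_y$. Colour such pairs red and the other pairs blue. The two graphs are regular, of degrees $d$ and $d'$ with $d+d'=n-1$.

Since $[x,y]$ fixes $F_{xy}$ pointwise, every non-collinear triple is monochromatic. Hence $d,d'\geq n-1-2\lambda$, and so $dd'\geq2\lambda(n-1-2\lambda)$. There are $ndd'/2$ triples that are not monochromatic and $\lambda n(n-1)/3$ collinear triples. Therefore $n-1-2\lambda\leq(n-1)/3$, that is, $n\leq3\lambda+1$.
\end{proof}

\begin{proof}[Proof of Theorem B (2)]
By (1), $G$ is transitive. Let $\infty,a,b$ be distinct. For $y\notin\overline{\infty,a}\cup\overline{\infty,b}\cup\overline{a,b}$, the element $[\infty,y,a,\infty]$ maps $(a,b)$ to $(y,b)^{[a,\infty]}$. If $\infty,a,b$ are collinear, the union has at most $6\lambda-2$ points, so the orbital of $(a,b)$ has valency at least $n-6\lambda+2$. Otherwise the union has at most $6\lambda+3$ points and $y=\infty$ may also be used, so the valency is at least $n-6\lambda-2$. If there are two non-trivial orbitals, it follows that $2n-12\lambda\leq n-2$.
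\end{proof}

The last step of the next proof adapts an argument used in \cite{GR} for $\lambda=3$.

\begin{proof}[Proof of Theorem B (3)]
Suppose that $\De$ is not full. By \cite[Theorem D]{GGS}, if $[\infty,a,b,\infty]=1$ for all collinear triples $\infty,a,b$, then $\De$ is full, or $\De=\mathbb{P}_3$, or $n=2\lambda+2$. So one of these elements is non-trivial. It fixes its line pointwise, and so moves at most $6\lambda-6<(n-1)/2$ points. In particular $\lambda\geq2$. By (2) and Theorem~\ref{t:cited}~(b), $G=\Sp_{2m}(2)$ with $m\geq3$.

Thus $\Omega\setminus\{\infty\}$ is a quadric of size $2t^2\pm t$, where $t=2^{m-1}$, in the $2m$-dimensional affine space of forms, and $G$ acts affinely on this space. If $g\in G$ is neither trivial nor a transvection, its fixed points lie in an affine subspace of dimension $2m-2>m$. The quadratic function defining the quadric is not constant there, so $g$ fixes at most $3t^2/4<(n-4)/2$ points of the quadric.

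Take a line $\{\infty,a,u,v\}$ and a point $b\notin\overline{\infty,a}\cup\overline{\infty,v}\cup\overline{a,v}$. Then $[\infty,a,b,\infty]$ maps $a$ to $b$ and $u$ to $v$. It fixes at least $n-6\lambda-3\geq(n-4)/2$ points of the quadric, so it is a transvection. This forces $a+b=u+v$. But there is more than one choice for $b$, a contradiction.
\end{proof}

\section{The hole stabilizer of a limit design}\label{s:group}

We now begin the proof of Theorem C. The groupoids of the designs listed there are given by Theorem A and \cite[Theorem B]{GGS}. So, if the theorem is false, there are designs $\De_i$, neither full nor listed, with $n_i\to\infty$ and $n_i\geq(4-1/i)\lambda_i$. For the rest of the paper $\De$ is their ultraproduct over a non-principal ultrafilter, with point set $\Omega$ and hole stabilizer $G$. For \emph{all} $x\neq y$ we have
\[
\mu(F_{xy})=\delta\geq\tfrac12,
\]
where $\delta$ is a constant. By Theorem B (1), $G$ is transitive.

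\subsection{Thin relations}

Let $k\geq2$, and let $T$ be a non-empty internal set of tuples $t=(x;\ba)=(x;a_1,\dots,a_k)$ with all $a_i\neq x$. Write $t^y=(y;\ba^{[x,y]})$. We call $T$ a \emph{thin relation} if
\begin{itemize}
\item $t^y\in T$ for all $t\in T$ and $y\in\Omega$; and
\item whenever $x$ and all but one of the $a_i$ are fixed, the possible values of the remaining entry form a null set.
\end{itemize}
The map $(t,y)\mapsto(t^y,x)$ is an involution of $T\times\Omega$, so it preserves measure. Put $Z(t)=\bigcap_jF_{xa_j}$, and let $N_i(t)$ be the set of points that lie in $F_{xa_j}$ for all $j\neq i$ but not in $F_{xa_i}$. The next lemma is our main tool.

\begin{Lem}\label{l:thin}
Almost every element $t=(x;\ba)$ of a thin relation $T$ has the following property. If $Z(t)$ is non-null, then
\begin{itemize}
\item[(a)] each $N_i(t)$ is null; and
\item[(b)] $a_2,\dots,a_k$ do not all lie in $F_{xa_1}$.
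\end{itemize}
\end{Lem}

\begin{proof}
Let $w(\ba)$ be the number of $y$ with $(y;\ba)\in T$, so that $|Z(t)|\leq w(\ba)$. By thinness, the sum of $w$ over one coordinate, with the others fixed, is $o(n^2)$.

The involution preserves the set of pairs $(t,y)$ with $y\in N_i(t)$. For fixed $t$, the corresponding tuples $\ba^{[x,y]}$ are distinct and differ only in coordinate $i$. Hence
\[
\sum_{t\in T}|N_i(t)|\,w(\ba)=\sum_{t\in T}\ \sum_{y\in N_i(t)}w(\ba^{[x,y]})=o(n^2)|T|,
\]
which gives (a).

Let $T'$ be the set of $t\in T$ with $a_2,\dots,a_k\in F_{xa_1}$. For $t\in T'$ we have $(a_1;x,a_2,\dots,a_k)=t^{a_1}\in T$. So each $\ba$ occurs in $o(n)$ elements of $T'$. Thus $\sum_{t\in T'}w(\ba)=o(n)|T|$, which gives (b).
\end{proof}

\subsection{Suborbits and blocks}

\begin{Lem}\label{l:suborbit}
Every non-trivial suborbit of $G$ is non-null.
\end{Lem}

\begin{proof}
Suppose not, and let $O$ be the union of an orbital of null valency and its reverse. Then $T=\{(x;a,b):(a,b)\in O^{[\infty,x]}\}$ is thin. By Lemma~\ref{l:thin}~(a), almost every $(x;a,b)\in T$ is either \emph{even}, meaning that $F_{xa}=F_{xb}$, or \emph{odd}, meaning that these sets are disjoint. In the odd case $\delta=\frac12$ and $r_{xa}+r_{xb}=1$.

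Suppose that the odd triples are non-null in $T$. Consider the pairs $((y;a,b),x)\in T\times\Omega$ with $x\in\overline{y,a}\setminus\{y,a\}$. They are permuted by the involution $\alpha$ described above, and by the involution $\beta$ that replaces $x$ by $x^{[y,a]}$. For almost all such pairs, the triple is odd if and only if $b\in F_{xy}$. So both involutions preserve oddness a.e. For an odd pair with line $\{x,y,a,a'\}$, applying $\alpha,\beta,\alpha$ gives
\[
((y;a,b),x)\mapsto((x;a',b),y)\mapsto((x;a',b),a)\mapsto((a;y,b),x).
\]
So for almost every odd $(y;a,b)$, the triple $(a;y,b)$ is odd, and by symmetry so is $(b;y,a)$. Adding the equations $r_{ya}+r_{yb}=1$, $r_{ay}+r_{ab}=1$ and $r_{by}+r_{ba}=1$ gives $0=1$.

Hence almost all triples $(x;a,b)\in T$ are even. By Lemma~\ref{l:thin}~(b), almost all have $x\in\overline{a,b}$. Applying this to $(y;a,b)$ for $y\in F_{xa}$ gives $F_{xa}\subseteq\overline{a,b}$. So $\delta=\frac12$ and $F_{xa}=\overline{a,b}=F_{ya}$. The pair $(x,a)$ is uniformly distributed, so
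\begin{equation}\label{e:equal}
F_{xa}=F_{ya}=F_{xy}\quad\text{for almost all non-collinear triples }x,y,a.
\end{equation}
Take $F=F_{xy}$ for a typical pair $x,y$. Using \eqref{e:equal} twice, $F_{ab}=F$ for almost all $a,b\in F$. So for almost all $a\in F$ and $u\notin F$, the set $F_{au}$ is disjoint from $F$ and equals $\Omega\setminus F$. For almost all $u,v\notin F$ it follows that $F\subseteq F_{uv}$, whereas \eqref{e:equal} gives $F_{uv}=F_{au}=\Omega\setminus F$. This is a contradiction.
\end{proof}

\begin{Lem}\label{l:prim}
$G$ is primitive.
\end{Lem}

\begin{proof}
Suppose that $G$ preserves a system of imprimitivity with $\ell$ blocks. By Lemma~\ref{l:suborbit}, $\ell$ is finite. Applying $[\infty,x]$ gives partitions $P_x$ of $\Omega\setminus\{x\}$ with $P_x^{[x,y]}=P_y$. Let $P_x(a)$ be the block containing $a$.

\emph{Suppose first that $\ell\geq3$.} On the set of pairs $(x,B)$ with $B\in P_x$, consider the operator that averages a function over the pairs $(y,B^{[x,y]})$, $y\in\Omega$. Its kernel is bounded by $\ell$. So its Hilbert--Schmidt norm is bounded, and for each real $\epsilon>0$ the image of the unit ball is covered by finitely many balls of radius $\epsilon$. The image of the indicator function of $\{(x,B):a\in B\}$ is, for $x\neq a$,
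\[
f_a(x,B)=\mu\{y:a^{[x,y]}\in B\}=\delta\cdot1_{a\in B}+\mu(B\setminus F_{xa}).
\]
By the pigeonhole principle in the designs $\De_i$, there are points $a\neq b$ with $f_a=f_b$ a.e. Now $f_a(x,B)\geq\frac12$ if $a\in B$, and $f_a(x,B)\leq\frac13$ otherwise. So $P_x(a)=P_x(b)$ for almost all $x$. If also $x\in F_{ab}$, then applying $[x,a]$ gives $x\in P_a(b)$. Thus $\delta\leq1/\ell$, a contradiction.

\emph{Suppose now that $\ell=2$.} Say that $x$ \emph{splits} the triple $xya$ if $P_x(y)\neq P_x(a)$. A non-collinear triple is split by none or all of its points. If $\{x,y,a,b\}$ is a line, then $x$, $y$, $a$ split $xya$ exactly when $P_x$ separates the pairs $ya$, $yb$, $ab$ respectively. So a collinear triple is split by $0$ or $2$ points. In particular, no triple is split by exactly one point.

Call a triple \emph{odd} if all three of its points split it. In a $4$-set each point splits $0$ or $2$ triples, so a $4$-set contains $0$ or $2$ odd triples. (Such systems of triples are classified in \cite{FF}; we argue directly.)

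We claim that if $xya$ and $x'ya$ are odd, then no triple $xx'b$ is odd. Otherwise $b\notin\{y,a\}$, and exactly one of $xby$, $x'by$ is odd, say $xby$. Then $xba$ is not odd, and so $x'ba$ is odd. Now $P_y$ separates both $x$ and $x'$ from $a$, and $P_x$ separates both $x'$ and $y$ from $b$. Also $P_{x'}$ separates each of the pairs $xb$, $ba$, $ay$. So $xx'y$ is split by $x'$ alone. This contradiction proves the claim.

If there is an odd triple, then every other point forms an odd triple with exactly one of its pairs. By the claim, this divides $\Omega$ into three classes whose transversals are precisely the odd triples. If there is no odd triple, regard $\Omega$ as a single class.

Let $X$ be a class of largest measure. For distinct $x,y\in X$ and $a\in F_{xy}$, no point splits $xya$. As $\delta\geq\frac12$, we get $P_x(y)=F_{xy}=P_y(x)$. So all $P_x$ with $x\in X$ agree a.e.\ with one partition $\{C,C'\}$, and $X\subseteq C$, say. Hence there are three classes, and the other two lie in different blocks of $P_x$. One of them contains $C'$, so by maximality $C$ and $C'$ are both classes, up to null sets. The same argument applied to $C'$ shows that $P_x=\{C,C'\}$ for almost all $x\in\Omega$. But then, for typical $x\in C$ and $y\in C'$, almost every triple $xya$ is split by exactly two points. So $F_{xy}$ is null, a contradiction.
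\end{proof}

\subsection{An affine structure}

\begin{Prop}\label{p:affine}
There are a finite prime $p$, an internal affine space $V$ over $\F_p$, an internal set $D\subseteq V$, and an internal surjection $\kappa:D\to\Omega\setminus\{\infty\}$ with fibres of constant finite size, such that the following hold:
\begin{itemize}
\item[(a)] each element of $G$ is induced by an affine automorphism of $V$ preserving $D$;
\item[(b)] $D$ is non-null and its spectrum contains only the trivial character;
\item[(c)] if $p=2$ and some hyperplane section of $D$ is a.e.\ a union of fibres, then $\kappa$ is bijective and $D$ is exactly $\Q$ or $\Q$ minus a point, where $\Q$ is $V$ or a non-degenerate quadric.
\end{itemize}
\end{Prop}

\begin{proof}
We first find a non-trivial element of $G$ with a non-null fixed set. For any non-collinear triple $x,y,a$, a set of points $z$ of measure at least $\frac14$ lies in two or more of $F_{xy},F_{xa},F_{ya}$. By symmetry, the quadruples with $a\in F_{xy}\cap F_{xz}\cap F_{yz}$ are non-null. By Cauchy--Schwarz there are $x,y$ and distinct $a,b\in F_{xy}$ such that $a,b\in F_{xz}\cap F_{yz}$ for a non-null set of $z$. The element $[x,a,y,b,x]$ fixes all these $z$ and maps $a$ to $b$, and it is conjugate to an element of $G$. Taking a power, we may assume that it has prime order.

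By Lemmas~\ref{l:suborbit} and~\ref{l:prim}, we may therefore assume that the groups $\pi_\infty(\De_i)$ are primitive, and that their non-trivial subdegrees, and the number of fixed points of some element of prime order, exceed a constant multiple of $n_i$. We apply the O'Nan--Scott theorem \cite[Chapter 4]{DM}.

If the group preserves a product structure, then the points differing from a given point in one coordinate form a union of suborbits of size $o(n)$. In the simple diagonal case, the same holds for the images of a point under the involutions of the simple factors, since the proportion of involutions in a simple group tends to $0$ as its order grows. If the socle is $\Alt(m)$ and the degree is at least $\binom m4$, we use the images under $3$-cycles. If the degree is smaller, then the action is on $2$-sets or $3$-sets \cite[Theorem 5.2A]{DM}, because $\De_i$ is not full, and again there is a subdegree $o(n)$. So none of these cases occurs.

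In the affine case a non-trivial element fixes a proportion at most $1/p$ of the points. So $p$ is bounded and we take $D=V$.

Otherwise, Theorem~\ref{t:cited}~(c),(d) show that we have a subspace action of a classical group with natural module $\F_q^d$, where $q$ is bounded and $d\to\infty$. In an action on pairs of subspaces, the pairs sharing a member with a given pair give a subdegree $o(n)$. Consider an action on $k$-spaces, where by duality $k\leq d/2$. If $k\geq3$, then $n\gg q^{3d}$. The socle is generated by elements $g$ with $g-1$ of rank at most $2$, and only $O(q^{2d})$ of the $k$-spaces meet a given one in codimension at most $2$. If $k=2$, then $n\gg q^{2d}$, so two spaces in the orbit meet non-trivially, and this gives a subdegree $O(q^d)$.

Two cases remain. For an action on $1$-spaces, let $V$ be the natural module and let $D$ be the set of vectors spanning a member of the orbit. For an action on quadratic forms, let $V$ be the affine space of all forms with the given polarization. Then the orbit $D$ is a level set of the Arf invariant, and is a non-degenerate quadric over $\F_2$. In both cases, up to one point, $D$ is $V$ or a union of level sets of a non-degenerate quadratic or Hermitian form. So (b) follows from the usual estimate for Gauss sums. For (c), note that by (b) a hyperplane as in (c) would be invariant under $\F_q^\times$ in the action on $1$-spaces. This forces $q=2$.
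\end{proof}

For $x\in\Omega$ let $\kappa_x:D\to\Omega\setminus\{x\}$ be $\kappa$ followed by $[\infty,x]$. In these coordinates every move $[x,y]$ is induced by an affine automorphism of $V$. Hence, for $k\geq3$ with $k\equiv2\pmod p$, the tuples
\[
(x;\kappa_xv_1,\dots,\kappa_xv_k),\qquad v_i\in D,\quad v_1=v_2+\dots+v_k,
\]
form a thin relation. We call them \emph{circuits}. Their parametrization has bounded fibres, so it preserves null sets in both directions.

\section{Collinear triples in the limit design}\label{s:triples}

\subsection{The triples through one point}

When $x$ is fixed, we identify subsets of $\Omega\setminus\{x\}$ with their preimages under $\kappa_x$. By Proposition~\ref{p:affine}~(b), a flat of codimension $j$ contains a proportion $p^{-j}$ of $D$.

\begin{Lem}\label{l:hull}
For almost all $(x,y,z)$, the hull $U$ of $I=F_{xy}\cap F_{xz}$ satisfies:
\begin{itemize}
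\item[(a)] $F_{xy}\cap U=F_{xz}\cap U=I$;
\item[(b)] if $z\in F_{xy}$, then no preimage of $y$ lies in $U$.
\end{itemize}
\end{Lem}

\begin{proof}
By Lemma~\ref{l:fourier}~(a), for large $k$ each point of $U$ is a sum of $k-1$ points of $I$ in a non-null set of ways. Suppose that (a) fails on a non-null set of triples. Then, for some $k$, a non-null set of triples $(t,y,z)$ with $t$ a circuit has $y\in Z(t)$ and $z\in N_1(t)$. This contradicts Lemma~\ref{l:thin}~(a). If (b) fails, then a non-null set of pairs $(t,z)$ has $t=(x;y,a_2,\dots,a_k)$ with $a_2,\dots,a_k\in F_{xy}$ and $z\in Z(t)$. This contradicts Lemma~\ref{l:thin}~(b).
\end{proof}

Call $y$ and $z$ \emph{$x$-twins} if $F_{xy}=F_{xz}$. By the symmetry of $h$, a non-null twin class is contained in, or disjoint from, almost every $F_{xy}$. Call $x$ \emph{coarse} if almost every point lies in a non-null class of $x$-twins, and \emph{fine} if all the classes are null.

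\begin{Lem}\label{l:dich}
Almost every point is coarse or fine. If the fine points are non-null, then $\delta=\frac12$, $p=2$, the conclusion of Proposition~\ref{p:affine}~(c) holds, and $r_{xy}+r_{xz}$ is affine on $V$ for almost all fine $x$ and almost all $y,z$.
\end{Lem}

\begin{proof}
Fix a typical $x$ and write $F_y=F_{xy}$. Given $y$ and $z$, let $I$ and $U$ be as above, and let $U_0\supseteq U$ be given by Lemma~\ref{l:fourier}~(b) for $E=F_y$. Thus
\begin{equation}\label{e:index}
\mu(F_y\cap U_0)=|U_0:U|\,\mu(I).
\end{equation}

Fix $y$ and consider the points $z$ with $\mu(I)>\delta/2$. For these, $U=U_0$ and $U$ has codimension at most $1$. So they fall into countably many sets on which $U$ and $I$ are constant. For $z,z'$ in one such set, the hull of $F_z\cap F_{z'}$ is $U$ or $V$. So, almost always, either $z,z'$ are twins or $F_z\setminus U$ and $F_{z'}\setminus U$ are disjoint. These last sets have a fixed measure. If it is zero, all the points are twins. If not, there is a bound on the number of random points that can be pairwise non-twins. Either way, almost all these $z$ have non-null twin classes.

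Let $Y$ be the set of points with null twin class, and suppose that $Y$ is non-null. We have shown that $\mu(I)\leq\delta/2$ for almost all $z\in Y$ and $y\in\Omega$. The average of $\mu(I)$ over $y$ is $\delta^2$. Hence $\delta=\frac12$ and $\mu(I)=\frac14$ for almost all such pairs. So the functions $(-1)^{r_{xz}}$, $z\in Y$, are almost always orthogonal. By Bessel's inequality, each fixed set $C$ satisfies
\begin{equation}\label{e:half}
\mu(C\cap F_z)=\tfrac12\mu(C)\quad\text{for almost all }z\in Y.
\end{equation}
A non-null twin class would violate this, so $x$ is fine.

For fixed $y$ there are only countably many sets $F_y\cap U_0$, so \eqref{e:half} shows that $U\neq U_0$ for almost all $z$. Now \eqref{e:index} gives $|U_0:U|=2=p$ and $F_y\subseteq U_0$. There are two possibilities:
\begin{itemize}
\item[(i)] $U$ is a hyperplane, and then $F_y\mathbin{\triangle}F_z$ is its complement;
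\item[(ii)] $U$ has codimension $2$, and then $F_y$ is a hyperplane section, as is $F_z$ by symmetry.
\end{itemize}
In both cases $F_y\mathbin{\triangle}F_z$ is a hyperplane section, and the lemma follows.
\end{proof}

\begin{Lem}\label{l:coarse}
For almost all coarse $x$, almost all pairs of $x$-twins are collinear with $x$. The set of fine points is non-null.
\end{Lem}

\begin{proof}
If the first statement fails for a twin class $C$, then $C\subseteq F_{xy}=F_{xz}$ for $y,z\in C$. This contradicts Lemma~\ref{l:hull}~(b).

Suppose that almost every point is coarse. Varying first $y$ and then $x$, we see that almost every pair $(x,y)$ shares its set $F_{xy}$ with a non-null set of pairs. So almost every $F_{xy}$ is one of countably many sets $E_1,E_2,\dots$. Then $h(x,y,a)$ depends on $a$ only through its membership of the $E_j$. Hence, for almost all $x$, the non-null twin classes lie in the $\sigma$-algebra generated by the $E_j$. Choose $x$ and $a$ at random, and choose $a'$ at random in the cell containing $a$ of the partition generated by $E_1,\dots,E_j$. By martingale convergence, the probability that $a,a'$ are $x$-twins tends to $1$ as $j\to\infty$. So the probability that $x\in F_{aa'}$ tends to $0$. But it equals $\delta$.
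\end{proof}

From now on $p=2$, $\delta=\frac12$ and the maps $\kappa_x$ are bijections. For a typical fine point $x$, choose $e_x=r_{xy_0}$ such that $r_{xy}+e_x$ is affine on $V$ for almost all $y$. If $e_x$ is affine, put $W_x=V$. Otherwise put $W_x=V\times\F_2$, and identify $a\in\Omega\setminus\{x\}$ with $(\kappa_x^{-1}a,e_x(a))$. In both cases $\Omega\setminus\{x\}$ becomes a non-null subset of $W_x$ with hull $W_x$. By Lemma~\ref{l:fourier}~(c) there is a symmetric bi-affine function $B_x$ on $W_x$ with $h(x,y,z)=B_x(y,z)$ a.e.

For typical $z\in F_{xy}$ we have $B_x(z,y)=1$. If also $B_x(y,y)=1$, then $y\in U$ in both of the cases (i) and (ii) above. So Lemma~\ref{l:hull}~(b) gives
\begin{equation}\label{e:diag}
B_x(y,y)=0\quad\text{for almost all }y.
\end{equation}

Let $R_x$ be the internal group of affine functions on $W_x$ generated by $1$ and the functions $B_x(w,\cdot)$. It is infinite, because $x$ is fine. We also regard it as a group of functions on $\Omega$. The measures of the supports of its non-zero elements are bounded away from $0$, because the hull of $\Omega\setminus\{x\}$ is $W_x$.

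For a zero-sum tuple $\ba\in W_x^k$, with $k\geq4$ even, and for $J\subseteq\{1,\dots,k\}$, put
\[
\tau_J=\sum_{i\in J}B_x(a_i,\cdot),\qquad Z(\ba)=\{z\in\Omega:B_x(a_i,z)=1\text{ for all }i\}.
\]
If the entries of $\ba$ lie in $\Omega\setminus\{x\}$, we call $\ba$ an \emph{$x$-circuit}. These form a non-null set of zero-sum tuples, and for almost all of them $Z(\ba)=Z(x;\ba)$.

\begin{Lem}\label{l:equi}
Let $C\subseteq\Omega$ be measurable. Almost all zero-sum $k$-tuples satisfy $\mu(C\cap Z(\ba))=2^{1-k}\mu(C)$. If $J$ is proper and non-empty, then almost all zero-sum $k$-tuples with a prescribed value of $\tau_J$ satisfy
\[
\mu(C\cap Z(\ba))=2^{2-k}\mu\{z\in C:\tau_J(z)=|J|\bmod 2\}.
\]
\end{Lem}

\begin{proof}
The indicator function of $Z(\ba)$ is $2^{-k}\sum_K(-1)^{\tau_K+|K|}$, and complementary sets $K$ give equal terms. If $K$ is proper and non-empty, then $\tau_K$ is uniformly distributed on a coset of a subgroup of finite index in $R_x$. This remains true after conditioning on $\tau_J$, unless $K$ is $J$ or its complement. Since the spectrum of $C$ is countable, such terms almost always integrate to zero over $C$.
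\end{proof}

\subsection{Changing the base point}

We now show that the coordinates attached to one fine point describe the triples through almost every other point.

\begin{Prop}\label{p:global}
For almost all fine $x$ and almost all $x$-circuits $\ba$, the function $S_\ba(y,z)=\sum_ih(y,z,a_i)$ vanishes a.e.\ on $\Omega^2$.
\end{Prop}

\begin{proof}
If $z\in Z(x;\ba)$, then $(z;\ba)$ is a circuit and $x\in Z(z;\ba)$. The map $((x;\ba),z)\mapsto((z;\ba),x)$ preserves measure. So, for almost all $(x,\ba,z)$ with $z\in Z(x;\ba)$, the set $Z(z;\ba)$ is non-null and the following hold.
\begin{itemize}
\item[(1)] For almost all $y$, the number of $a_i$ outside $F_{yz}$ is not $1$.
\item[(2)] If $z$ is fine, then $\ba$ is a $z$-circuit and $S_\ba(\cdot,z)=0$.
\end{itemize}
Indeed, (1) is Lemma~\ref{l:thin}~(a). For (2), the function $S_\ba(\cdot,z)$ is a.e.\ equal to the constant $\sum_ie_z(a_i)$, and its value at $x$ is $0$ because $k$ is even.

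\emph{Step 1: $S_\ba(y,\cdot)=0$ for coarse $y$.} Fix typical $x$ and $y$. Let $C$ be a non-null class of $y$-twins, with $F_{yz}=E$ for $z\in C$. By Lemma~\ref{l:equi}, $C\cap Z(\ba)$ is almost always non-null. So, by (1), almost no $x$-circuit has exactly one entry outside $E$. By Lemma~\ref{l:fourier}~(a), $E$ is the intersection of $\Omega$ with its hull in $W_x$. As $\mu(E)=\frac12$, the projection of this hull to $V$ has codimension at most $1$. If the projection is a hyperplane, then $E$ is the corresponding section. If it is $V$, then the hull is a hyperplane of $W_x$. In both cases $r_{yz}$ is affine on $W_x$, as required.

\emph{Step 2: $S_\ba(y,\cdot)=0$ for fine $y$ with $|R_y|\leq|R_x|$.} Let $y$ be any typical fine point, and put $\phi_\ba=S_\ba(y,\cdot)=\sum_ir_{ya_i}\in R_y$. By (2), Step 1 and the symmetry of $S_\ba$, this function vanishes on $Z(\ba)$. As $k$ is even, it is affine on $V$ in the coordinates $\kappa_y$. So it is either zero or \emph{balanced}, that is, supported on a set of measure $\frac12$.

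Suppose that $\phi_\ba$ is balanced for a non-null set of $\ba$. Integrate $(-1)^{\phi_\ba}$ over $Z(\ba)$, using the expansion in Lemma~\ref{l:equi}. This shows that $(-1)^{\phi_\ba+\tau_J}$ has non-zero integral for some proper non-empty $J$, and we may assume that $J$ is fixed. For a given value of $\tau_J$, only countably many affine functions $\phi$ have this property. If one of them equals $\phi_\ba$ for a non-null set of $\ba$ with this value of $\tau_J$, apply Lemma~\ref{l:equi} with $C$ the support of $\phi$. We find that $\phi$ vanishes wherever $\tau_J+|J|$ does. Almost every value of $\tau_J$ is balanced, so
\begin{equation}\label{e:phi}
\phi_\ba=\tau_J+|J|\quad\text{for a non-null set of }\ba.
\end{equation}
Thus $R_x\cap R_y$ contains a positive proportion of $R_x$.

Now assume that $|R_y|\leq|R_x|$. Distinct elements of either group are uniformly separated, so the identification of their common elements extends to an internal injection. Hence $R_x\cap R_y$ also contains a positive proportion of $R_y$, and has finite index in it. So there are finitely many functions $f_j$ such that almost every $r_{yz}$ lies in some $f_j+R_x$. For such $z$ we have $\phi_\ba(z)=\sum_if_j(a_i)$. Therefore $\phi_\ba$ takes only finitely many values, outside a null set of $\ba$. This contradicts \eqref{e:phi}, since $R_x$ is infinite.

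\emph{Step 3.} Let $\Omega'$ be the set of fine $x$ for which $Y_x=\{y\text{ fine}:|R_y|>|R_x|\}$ has measure less than $\frac12$. It is non-null, as one sees by maximizing $|R_x|$ over a large random sample of fine points. For $x\in\Omega'$, Steps 1 and 2 and symmetry show that $S_\ba$ is supported on $Y_x\times Y_x$. So $S_\ba(y,\cdot)$ is almost never balanced, and $S_\ba=0$. For a general fine $x$, Lemma~\ref{l:equi} shows that $Z(\ba)\cap\Omega'$ is almost always non-null. By (2) we may replace $x$ by a typical point of this set.
\end{proof}

\begin{Prop}\label{p:eta}
There are an internal affine space $A$ over $\F_2$, an internal map $\rho:\Omega\to A$ with null fibres, and a symmetric tri-affine function $\eta$ on $A$, such that:
\begin{itemize}
\item[(a)] $h(x,y,z)=\eta(\rho x,\rho y,\rho z)$ for almost all $x,y,z$;
\item[(b)] an affine function on $A$ that vanishes at almost all $\rho x$ is zero;
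\item[(c)] $\eta(u,v,v)=0$ for all $u,v\in A$;
\item[(d)] for almost all $x$, the map $\rho\kappa_x$ agrees a.e.\ with an affine map $V\to A$.
\end{itemize}
\end{Prop}

\begin{proof}
Fix a typical fine point $o$. By Proposition~\ref{p:global} and Lemma~\ref{l:fourier}~(c), $h$ agrees a.e.\ with a symmetric tri-affine function on $W_o$. Factor out the translations of one variable that leave this function unchanged. This defines $A$, $\rho$ and $\eta$ satisfying (a) and (b). A non-null fibre of $\rho$ would consist of $x$-twins for almost all $x$, contrary to Lemma~\ref{l:coarse}.

For a typical fine $x$, Proposition~\ref{p:global} and (b) show that $\rho$ sums to zero on almost all $x$-circuits. So $\rho$ agrees a.e.\ with an affine map $\rho_x:W_x\to A$. By uniqueness, $B_x(w,w')=\eta(\rho x,\rho_xw,\rho_xw')$. Hence \eqref{e:diag} gives $\eta(\rho x,\rho y,\rho y)=0$ for almost all $y$. If instead $x$ is coarse and $y,z$ are typical $x$-twins, then $\eta(\rho x,\rho y,\cdot)=\eta(\rho x,\rho z,\cdot)$ by (b). So $\eta(\rho x,\rho y,\rho y)=h(x,z,y)=0$ by Lemma~\ref{l:coarse}. As $\eta$ is symmetric and the field is $\F_2$, the function $\eta(u,v,v)$ is affine in each of $u$ and $v$. Now (c) follows from (b).

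Suppose that $W_x=V\times\F_2$ for a typical fine $x$, and let $w,w'$ differ only in the last coordinate. For almost all $y$ we have $B_x(y,w)+B_x(y,w')=1$. By (b),
\[
\eta(\rho x,u,\rho_xw)+\eta(\rho x,u,\rho_xw')=1\quad\text{for all }u\in A.
\]
Taking $u=\rho x$ contradicts (c). So $W_x=V$, and (d) holds for fine points.

In particular, by Proposition~\ref{p:affine}~(b), every flat of $A$ has non-null preimage under $\rho$. For a typical coarse $x$, the affine map $u\mapsto\eta(\rho x,u,\cdot)$ has a fibre with non-null preimage, so its non-empty fibres are flats. By (c), it vanishes on the fibre through $\rho x$. Then $F_{xy}$ is null for a non-null set of $y$, which is false. So almost every point is fine.
\end{proof}

\section{Completing the proof of Theorem C}\label{s:exact}

Call a map $f:\Omega\setminus\{x\}\to A$ \emph{$x$-affine} if $f\kappa_x$ is exactly the restriction of an affine map on $V$. Two $x$-affine maps that agree a.e.\ are equal. If $f$ is $y$-affine, then $a\mapsto f(a^{[x,y]})$ is $x$-affine.

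\begin{Lem}\label{l:exact}
After a change on a null set, $\rho$ is injective and its restriction to $\Omega\setminus\{z\}$ is $z$-affine for every $z\in\Omega$.
\end{Lem}

\begin{proof}
For each $x$ let $\rho_x$ be an $x$-affine map closest to $\rho$, chosen internally. By Proposition~\ref{p:eta}~(d), $\rho_x(a)=\rho(a)$ for almost all $(x,a)$. Define
\[
t_{xy}(u)=u+(1+\eta(\rho x,\rho y,u))(\rho x+\rho y).
\]
By Proposition~\ref{p:eta}~(c), this affine map is its own inverse and interchanges $\rho x$ and $\rho y$. For almost all $(x,y)$,
\begin{equation}\label{e:move}
\rho_y(a^{[x,y]})=t_{xy}(\rho_x(a))\quad\text{for \emph{every} }a\neq x.
\end{equation}
Indeed, both sides are $x$-affine. They agree a.e.\ on $F_{xy}$, and hence on the whole hyperplane $\eta(\rho x,\rho y,\rho_x(\cdot))=1$. They also agree at $a=y$, which lies off that hyperplane.

Fix an arbitrary point $a$ and put $f(x)=\rho_x(a)$. For almost all pairs $(x,y)$ that lie on a line $\{x,y,a,b\}$, the pairs $(x,b)$ and $(y,b)$ are typical too. So \eqref{e:move} gives $t_{xy}(f(x))=\rho(b)=t_{xy}(f(y))$. Hence $f$ has a non-null fibre $C$. For almost all the remaining pairs, \eqref{e:move} gives $f(x)+f(y)\in\{0,\rho x+\rho y\}$. Let $x$ vary over $C$. As $\rho$ has null fibres, almost every $y$ lies in $C$.

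Redefine $\rho(a)$ to be the most common value of $\rho_x(a)$. This changes $\rho$ only on a null set. Now, for every $a$ and almost all $(x,y)$,
\[
\rho(a^{[x,y]})=t_{xy}(\rho a).
\]
If $a\in F_{xy}$, it follows that $\eta(\rho x,\rho y,\rho a)=1$. If $\{x,y,a,b\}$ is a line, then almost always $\rho b\neq\rho a$. So $\eta(\rho x,\rho y,\rho a)=0$ and the four images sum to zero. In both cases $\rho(x^{[a,y]})=t_{ay}(\rho x)$.

Now fix any $z$. We have just shown that, for almost all $y$, the $z$-affine map $b\mapsto t_{zy}(\rho_y(b^{[z,y]}))$ agrees a.e.\ with $\rho$. So it equals $\rho_z$. Given any $b\neq z$, it follows that
\[
\rho_z(b)=t_{zy}(\rho b)\in\{\rho b,\ \rho b+\rho z+\rho y\}\quad\text{for almost all }y\in F_{zb}.
\]
The fibres of $\rho$ are null, so $\rho_z(b)=\rho b$. Finally, if $\rho b=\rho z$, then the same equation gives $\rho_z(b)=\rho y$ for almost all $y\in F_{zb}$, which is impossible.
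\end{proof}

\begin{proof}[Proof of Theorem C]
For each $x$, the affine map $V\to A$ extending $\rho\kappa_x$ is surjective, by Proposition~\ref{p:eta}~(b). It is injective, since $\rho$ is injective and the sets $D$ in Proposition~\ref{p:affine}~(c) meet all their translates. Identify $\Omega$ with its image in $A$. Then $\Omega\setminus\{x\}$ is $\Q_x$ or $\Q_x$ minus a point, where $\Q_x$ is $A$ or a non-degenerate quadric. Distinct quadratic functions differ on at least a quarter of $A$, so $\Q_x=\Q$ does not depend on $x$. Thus $\Omega\subseteq\Q$ and $|\Q|\leq n$, whence $\Omega=\Q$.

For $x\neq y$, the move $[x,y]$ agrees on $\Omega\setminus\{x\}$ with an affine automorphism of $A$. This automorphism fixes half of $\Q$, so it fixes a hyperplane pointwise. It maps $y$ to $x$, so it has the form
\[
u\mapsto u+s_{xy}(u)(x+y)
\]
with $s_{xy}$ affine and non-constant, and $s_{xy}(y)=1$. Injectivity gives $s_{xy}(x)=1$. So every line of $\De$ is an affine plane, and $h(x,y,\cdot)=1+s_{xy}$ at every point of $\Omega$.

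If $\Q=A$, then $h$ is admissible and $\De=\De(h)$. If $\Q$ is a quadric, then the points $u\in\Q$ with $u+x+y\in\Q$ form a hyperplane section. It contains the section $s_{xy}=1$, so the two hyperplanes coincide by Proposition~\ref{p:affine}~(b). Hence every affine plane inside $\Q$ is a line, and $\De$ is $\De^0$ or $\De^1$.

These conclusions are exact and internal. By {\L}o\'s's theorem some of the designs $\De_i$ are listed in Theorem C, contrary to their choice.
\end{proof}

\end{document}
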